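\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\smallskip\par\noindent{\bf #1}}
\def\claimqed{\hfill$\diamond$}
\def\Aut{{\rm Aut}}
\def\PSL{{\rm PSL}}
\def\calC{{\mathcal C}}
\def\sym{\mathbb{S}}
\def\alt{\mathbb{A}}
\def\cyc{\mathbb{Z}}
\def\E{\mathbb{E}}

\begin{document}

\title{Automorphism Groups of Non-universal Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of graphs is universal if every finite group is the automorphism group of one of its members.
We prove a dichotomy for every class which is closed under subgraphs, or is hereditary and excludes a
complete bipartite subgraph, or is defined by finitely many forbidden induced subgraphs, or is closed
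under vertex-minors. Either the class is universal, or all its automorphism groups are built by direct
products, wreath products with symmetric groups, and extensions by cyclic groups and groups of bounded
order. So if such a class represents infinitely many non-abelian simple groups, then it represents
every finite group.

Grohe, Schweitzer and Wiebking obtained this structure for proper minor-closed classes, settling
conjectures of Babai. We show that it also holds for every proper vertex-minor-closed class, and that
the dichotomy fails for general hereditary classes. The proofs combine mixing in quasirandom groups
with bounds on commutator width.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a general graph can form any finite group. The symmetries of a tree, a planar graph
or a circle graph are assembled from a very short list of groups. This paper shows that, for large
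families of graph classes, nothing lies between these two behaviors. All graphs and groups are finite.

\heading{Automorphism Groups of Graphs.}
By a theorem of Frucht~\cite{frucht}, each group occurs as the automorphism group $\Aut(X)$ of a cubic
graph $X$. We follow the notation of Klav\'ik and Zeman~\cite{kz}.

\begin{definition}
A graph class $\calC$ \emph{represents} a group $G$ if $G\cong\Aut(X)$ for some $X\in\calC$. We write
$\Aut(\calC)$ for the class of these groups, and we call $\calC$ \emph{universal} if it represents
every group.
\end{definition}

Jordan~\cite{jordan69} showed that the groups of trees arise from the trivial group by direct products
and wreath products with symmetric groups. Klav\'ik and Zeman~\cite{kz} described the groups of
interval, permutation and circle graphs, where the only further ingredients are cyclic and dihedral
groups. They also observed that the natural superclasses of these classes are universal. Each of their
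descriptions relies on a decomposition specific to the class.

\heading{Graph Minors.}
Babai~\cite{babai74} proved that no proper minor-closed class is universal. In 1981, he
conjectured~\cite{babai81} that such a class represents only finitely many non-abelian simple groups,
and that the composition factors of its groups are cyclic, alternating or of bounded order. These
conjectures were proved in~\cite{gsw} by means of the following groups. (Our parameter $d$ is scaled
differently.)

\begin{definition}\label{def:theta}
A group is \emph{$d$-tame} if each of its composition factors is cyclic or has order at most $d$. Let
$\Theta_d$ be the smallest class of groups such that:
\begin{itemize}
\item[(a)] The trivial group belongs to $\Theta_d$.
\item[(b)] If $G_1,G_2\in\Theta_d$, then $G_1\times G_2\in\Theta_d$.
\item[(c)] If $G\in\Theta_d$, then $G\wr\sym_n\in\Theta_d$ for every $n$.
\item[(d)] If $N\unlhd G$, $N\in\Theta_d$ and $G/N$ is $d$-tame, then $G\in\Theta_d$.
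\end{itemize}
\end{definition}

\begin{theorem}[Grohe, Schweitzer and Wiebking~\cite{gsw}]\label{thm:gsw}
For every proper minor-closed class $\calC$, there exists $d$ such that
$\Aut(\calC)\subseteq\Theta_d$.
\end{theorem}

\heading{The Dichotomy.}
Our main result derives the same conclusion from the absence of a single group. A class is
\emph{hereditary} if it is closed under induced subgraphs, and a graph is \emph{$K_{t,t}$-free} if it
has no subgraph $K_{t,t}$, induced or not. A \emph{local complementation} at a vertex complements the
subgraph induced by its neighbors. A \emph{vertex-minor} is obtained by local complementations and
vertex deletions.

\begin{theorem}\label{thm:dichotomy}
Suppose that a graph class $\calC$ satisfies one of the following:
\begin{itemize}
\item[\rm(i)] It is closed under subgraphs.
\item[\rm(ii)] It is hereditary, and all its members are $K_{t,t}$-free for some fixed $t$.
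\item[\rm(iii)] It is defined by finitely many forbidden induced subgraphs.
\item[\rm(iv)] It is closed under vertex-minors.
\end{itemize}
Then either $\calC$ is universal, or $\Aut(\calC)\subseteq\Theta_d$ for some $d$.
\end{theorem}

\begin{corollary}\label{cor:simple}
For $\calC$ as in Theorem~\ref{thm:dichotomy}, the following are equivalent:
\begin{itemize}
\item[\rm(i)] The class $\calC$ is universal.
\item[\rm(ii)] The class $\calC$ represents infinitely many non-abelian simple groups.
\item[\rm(iii)] Infinitely many groups which are neither cyclic nor alternating occur as composition
factors of groups in $\Aut(\calC)$.
\end{itemize}
\end{corollary}

\heading{Circle Graphs and String Graphs.}
Circle graphs play the same role for vertex-minors as planar graphs do for minors. Klav\'ik and
Zeman~\cite{kz} proved that they are non-universal. We extend this to all proper vertex-minor-closed
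classes, which also include the graphs of bounded rank-width. An \emph{induced minor} is obtained by
vertex deletions and edge contractions.

\begin{theorem}\label{thm:excluded}
For every graph $W$ and every $t$, there exists $d$ such that $\Aut(X)\in\Theta_d$ in each of the
following cases:
\begin{itemize}
\item[\rm(i)] The graph $X$ has no vertex-minor isomorphic to $W$.
\item[\rm(ii)] The graph $X$ is $K_{t,t}$-free and has no induced minor isomorphic to $W$.
\end{itemize}
\end{theorem}

Part (ii) contains Theorem~\ref{thm:gsw}. It also shows that the $K_{t,t}$-free intersection graphs of
curves in the plane are non-universal.

\heading{Arbitrary Graphs.}
The above results follow from one theorem which assumes nothing about the graph. It says that a graph
whose group lies outside $\Theta_d$ contains, in a disguised form, a symmetric subdivision of any small
cubic graph.

Given a partition of $V(X)$ and a symmetric relation on its parts, the corresponding \emph{flip} of $X$
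changes the adjacency of every two distinct vertices whose parts are related. A part may be related to
itself. Let $mY$ be the disjoint union of $m$ copies of $Y$. A \emph{flipped $mY$} is a flip of $mY$ in
which each part consists of the $m$ copies of one vertex of $Y$.

For a group $H$, an \emph{$H$-pattern} is a graph $F$ with all degrees $1$ or $3$, on which $H$ acts
semiregularly so that no edge joins two vertices of the same orbit. An \emph{inflation} of $F$ is
obtained by replacing every edge by a path of length at least three, and some vertices of degree $3$ by
triangles, with one path attached at each corner. It is \emph{$H$-invariant} if vertices of the same
orbit are treated alike and edges of the same orbit get paths of the same length.

\begin{theorem}\label{thm:main}
For every $H$-pattern $F$ and every $m$, there exists $d$ with the following property. If
$\Aut(X)\notin\Theta_d$, then $X$ contains an induced flipped $mF'$ for some $H$-invariant inflation
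$F'$ of $F$.
\end{theorem}

The flip need not be $H$-invariant, and each assumption in Theorem~\ref{thm:dichotomy} provides a way
to deal with it. Some assumption is necessary:

\begin{theorem}\label{thm:example}
There exists a non-universal hereditary class which represents $\PSL_2(p)$ for every prime $p\ge5$.
\end{theorem}

\heading{Related Work.}
The closest earlier result is Theorem~\ref{thm:gsw}. Its proof studies infinite limits of
edge-transitive graphs, while ours is finite and rests on the quasirandom groups of
Gowers~\cite{gowers}. The main additional difficulty is that a subdivision realizes $H$ only if many of
its paths have exactly the same length, although these lengths are unbounded. We achieve this with a
theorem of Nikolov and Segal~\cite{ns} on products of commutators. A structure theorem for
vertex-minors is announced in~\cite{bgmmw}; we do not use it.

Flips between color classes are a known tool in isomorphism testing~\cite{gn,kss}. Flipped unions of
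paths appear as obstructions in the work of M\"ahlmann~\cite{mahlmann}. The idea of undoing flips by
local complementations is used in~\cite{bko,kmow}.

\heading{Outline.}
Section~\ref{sec:prelim} collects the group theory. Section~\ref{sec:action} reduces
Theorem~\ref{thm:main} to an action of a $4$-generated quasirandom group on a connected graph, and
Section~\ref{sec:inflations} completes its proof. We derive Theorem~\ref{thm:excluded} in
Section~\ref{sec:excluded}, and Theorems~\ref{thm:dichotomy} and~\ref{thm:example} in
Section~\ref{sec:hereditary}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The subgraph of $X$ induced by $U$ is $X[U]$, and we identify components with their vertex sets. The
symmetric, alternating and cyclic groups are $\sym_n$, $\alt_n$ and $\cyc_n$. We put
$[x,y]=xyx^{-1}y^{-1}$. A group is \emph{$r$-generated} if it has a generating set of size at most $r$.

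Automorphisms of a vertex-colored graph must preserve the colors. If such a graph $X$ consists of $k_i$
copies of pairwise non-isomorphic connected colored graphs $X_i$, then by Jordan~\cite{jordan69},
\begin{equation}\label{eq:jordan}
\Aut(X)\cong\prod_i\Aut(X_i)\wr\sym_{k_i}.
\end{equation}

A group is \emph{$D$-quasirandom} if all its non-trivial irreducible complex representations have
dimension at least $D$. We use four known results; the last two depend on the classification of finite
simple groups.
\begin{itemize}
\item[(F1)] (Jordan~\cite{jordan78}) There is a function $J$ such that every finite subgroup of
${\rm GL}_k(\mathbb C)$ has an abelian normal subgroup of index at most $J(k)$.
\item[(F2)] (Gowers~\cite{gowers}; Babai, Nikolov and Pyber~\cite{bnp}) If $G$ is $D$-quasirandom and
$f_1,f,f_2\colon G\to[-1,1]$ satisfy $\E f=0$, then
$$\bigl|\E_{g,h\in G}\,f_1(g)f(g^{-1}h)f_2(h)\bigr|\le D^{-1/2}.$$
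\item[(F3)] (See Aschbacher and Guralnick~\cite{ag}) Every simple group is $2$-generated.
\item[(F4)] (Nikolov and Segal~\cite{ns}) There is a function $w$ such that in every $r$-generated
group, each element of the derived subgroup is a product of $w(r)$ commutators.
\end{itemize}

\subsection{Wild Groups}

A group is \emph{$d$-wild} if each of its simple quotients is non-abelian and has order greater than
$d$. Equivalently, it has no non-trivial $d$-tame quotient. We omit $d$ when it is fixed.

\begin{lemma}\label{lem:wild}
The following statements hold:
\begin{itemize}
\item[\rm(i)] Every group has a wild normal subgroup with a tame quotient.
\item[\rm(ii)] Wild groups are perfect. Quotients of wild groups are wild, and so are groups generated
by wild subgroups.
\item[\rm(iii)] Every wild group is generated by its $2$-generated wild subgroups.
\item[\rm(iv)] For every $D$, there exists $d$ such that all $d$-wild groups are $D$-quasirandom.
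\end{itemize}
\end{lemma}

\begin{proof}
(i) The normal subgroups of $G$ with tame quotients are closed under intersection. So there is a
smallest one, $R(G)$, and it is characteristic. Then $R(R(G))$ is normal in $G$ with a tame quotient.
Hence it equals $R(G)$, which is therefore wild.

(ii) Only the last statement needs a proof. A wild group has a trivial image in every group which is
cyclic or has order at most $d$. The same is then true for a group generated by wild subgroups.

(iii) These subgroups generate a normal subgroup of the wild group $G$. Suppose that it lies in a
maximal normal subgroup $M$, and let $K$ be a minimal subgroup with $KM=G$. By (F3) and minimality, $K$
is $2$-generated. The image of a proper normal subgroup of $K$ is proper and normal in $G/M$, so it is
trivial. Thus $G/M$ is the only simple quotient of $K$. So $K$ is wild and $K\le M$, a contradiction.

(iv) Let $d=\max_{k<D}J(k)$. By (F1), the image of a representation of dimension less than $D$ is
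$d$-tame. For a $d$-wild group, it is trivial.
\end{proof}

\subsection{Mixing and Commutators}

The first lemma lists standard consequences of quasirandomness.

\begin{lemma}\label{lem:mixing}
Let $G$ be $D$-quasirandom.
\begin{itemize}
\item[\rm(i)] Every non-trivial orbit of an action of $G$ has more than $D$ elements.
\item[\rm(ii)] If $R\subseteq G$, $|R|\ge\delta|G|$ and $\delta^3>D^{-1/2}$, then $RR^{-1}R=G$.
\item[\rm(iii)] For functions $f_{ij}\colon G\to[0,1]$ and independent uniform $g_1,\dots,g_N\in G$,
$$\Bigl|\E\prod_{i<j}f_{ij}(g_i^{-1}g_j)-\prod_{i<j}\E f_{ij}\Bigr|\le N^2D^{-1/2}.$$
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the permutation representation on the orbit has both a trivial and a non-trivial constituent.
For (ii), fix $x\in G$. By (F2), the probability that $g\in R$, $g^{-1}h\in R^{-1}$ and $h^{-1}x\in R$
is at least $\delta^3-D^{-1/2}>0$. For (iii), replace the functions $f_{ij}$ by their means one by one.
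Fixing all variables except $g_i$ and $g_j$, we see from (F2) that each step changes the expectation by
at most $D^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:commutators}
There is an absolute constant $k$ with the following property. For every perfect $4$-generated group
$G$ and every $c\in G$, there are random pairs $(x_1,y_1),\dots,(x_k,y_k)$, each uniform on $G^2$, such
that always $c=[x_1,y_1]\cdots[x_k,y_k]$.
\end{lemma}

\begin{proof}
Let $k=4w(4)$. By (F4), it suffices to write a fixed commutator $[a,b]$ using four such pairs. For
every $r\in G$, we have
\begin{equation}\label{eq:comm}
[a,b]=[aba^{-1},ara^{-1}]\,[ar,b].
\end{equation}
Choose $r$ uniformly. Since $[x,y]^{-1}=[y,x]$, each factor has the form $[a',b']^{\pm1}$ with $a'$
fixed and $b'$ uniform. Apply~\eqref{eq:comm} to $[a',b']$ with a new independent uniform element in
place of $r$. Both resulting pairs are uniform on $G^2$.
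\end{proof}

\section{Automorphism Groups Acting on Flipped Graphs}\label{sec:action}

Let $K\le\Aut(X)$. The \emph{density} of two vertices $u,v$ is the probability that $u$ is adjacent to
$gv$ for a uniform $g\in K$. It is symmetric and depends only on the $K$-orbits of $u$ and $v$. Let
$X_K$ be the flip of $X$ whose parts are the $K$-orbits, two of them being related when their density
exceeds $\frac12$. Then $K$ acts on $X_K$, all densities in $X_K$ are at most $\frac12$, and the
vertices fixed by $K$ are isolated in $X_K$. Throughout this section, $d$ is fixed.

\begin{lemma}\label{lem:monotone}
If $K\le L\le\Aut(X)$ and $K$ is wild, then every component of $X_K$ is contained in a component of
$X_L$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge of $X_K$. On the pairs joining the orbits $Ku$ and $Kv$, the graph $X_L$ either
agrees with $X_K$, or is its complement. In the first case, $uv$ is an edge of $X_L$. In the second
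case, consider the graph on $Ku\cup Kv$ formed by these edges of $X_L$. Each of its components contains
at least half of $Kv$, and $K$ permutes the components transitively. A perfect group has no subgroup of
index two, so there is only one component.
\end{proof}

\begin{lemma}\label{lem:reduction}
If a colored graph $X$ has $\Aut(X)\notin\Theta_d$, then there are an induced subgraph $Y$ with at
least two vertices and a wild group $G\le\Aut(Y)$ such that $Y_G$ is connected.
\end{lemma}

\begin{proof}
We use induction on $|V(X)|$. Let $R$ be a wild normal subgroup of $\Aut(X)$ with a tame quotient. If
$X_R$ is connected, we take $Y=X$ and $G=R$.

Otherwise, let $N$ be the kernel of the action of $\Aut(X)$ on the set of $R$-orbits. Since $R\le N$,
the quotient $\Aut(X)/N$ is tame, and so $N\notin\Theta_d$. Give each $R$-orbit its own color. Then
$N=\Aut(X_R)$, and $\Aut(X_R[Z])=\Aut(X[Z])$ for every set $Z$, since the flip is determined by the
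colors. By~\eqref{eq:jordan}, some component $Z$ of $X_R$ has $\Aut(X[Z])\notin\Theta_d$. We apply the
induction hypothesis to the colored graph $X[Z]$.
\end{proof}

From now on, graphs are uncolored. To use Lemma~\ref{lem:commutators}, we need to bound the number of
generators.

\begin{lemma}\label{lem:four}
In Lemma~\ref{lem:reduction}, we can choose $Y$ and $G$ so that $G$ is $4$-generated.
\end{lemma}

\begin{proof}
Take any $Y$ and $G$ from Lemma~\ref{lem:reduction}. Suppose that for some $4$-generated wild
$L\le\Aut(Y)$, the graph $Y_L$ has an $L$-invariant component $U$ with $|U|\ge2$. Then $Y[U]$ and the
group induced by $L$ on $U$ are as required. So assume, for a contradiction, that this never happens.
Then for every such $L$, no component of $Y_L$ containing a vertex moved by $L$ is $L$-invariant.

Call a pair $(K,Z)$ \emph{loose} if $K\le\Aut(Y)$ is $2$-generated and wild, and $Z$ is a component of
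$Y_K$ which is not $K$-invariant. Since $Y_G$ has an edge, $G$ is non-trivial, and loose pairs exist by
Lemma~\ref{lem:wild}(iii). Choose one with $|Z|$ maximal. We replace $G$ by $\langle G,K\rangle$. This
group is wild, and $Y_G$ remains connected by Lemma~\ref{lem:monotone}.

\medskip\noindent
\emph{Claim: If $K'\le G$ is $2$-generated and wild, and $L=\langle K,K'\rangle$, then $Z$ is a
component of $Y_L$.}
By Lemma~\ref{lem:monotone}, $Z$ lies in a component $U$ of $Y_L$. By our assumption, $U$ is not
$L$-invariant. Let $\ell_1U,\dots,\ell_nU$ be its distinct translates under $L$. The group $L$ induces
on them a non-trivial wild subgroup of $\alt_n$. Hence $n\ge5$ and $\alt_n$ is wild.

Let $\sigma\in\alt_n$ map $\ell_iu$ to $\ell_{\sigma(i)}u$ for all $u\in U$ and all $i$, and let it fix
the other vertices. This preserves $Y_L$ and every $L$-orbit, so we get a subgroup $A\cong\alt_n$ of
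$\Aut(Y)$. Between two non-trivial $A$-orbits, $Y_L$ has a perfect matching or no edge, and it has no
edge inside such an orbit. Therefore $Y_A$ agrees with $Y_L$ on $\bigcup_i\ell_iU$, and all other
vertices are isolated in $Y_A$. So $(A,U)$ is loose, and $U=Z$ by maximality.\claimqed
\medskip

Since $Y_G$ is connected and $Z\ne V(Y)$, there is an edge $zv$ of $Y_G$ with $z\in Z$ and $v\notin Z$.
For $g\in G$, let $a(g)=1$ if $gz$ is adjacent to $v$ in $Y$, and $a(g)=0$ otherwise. Call $g$
\emph{good} if $v\notin gZ$. The distinct translates of $Z$ under $K$ are disjoint, and there are at
least three of them. Thus at least two thirds of every coset $gK$ are good.

Let $L$ be as in the claim, $\ell\in L$, and let $g\ell$ be good. Then $\ell z$ and $g^{-1}v$ lie in
different components of $Y_L$, so their adjacency in $Y$ is determined by their $L$-orbits. Hence $a$
is constant on the good elements of $gL$. In particular, it has one common value on the good elements
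of $gK$ and of $gk'K$, for each $k'\in K'$. The subgroups $K'$ generate $G$, so $a$ is constant on all
good elements of $G$.

These elements include the identity and form more than half of $G$. So $z$ and $v$ are adjacent in $Y$
if and only if their density with respect to $G$ exceeds $\frac12$. Then $zv$ is not an edge of $Y_G$,
a contradiction.
\end{proof}

\section{Invariant Inflations}\label{sec:inflations}

In this section, we prove Theorem~\ref{thm:main}. We first join the vertices of one orbit by connected
sets whose random translates rarely meet. Then we assemble these sets along a subdivision of $F$.

\subsection{Sets Which Rarely Touch}

Let $G$ act on a graph $Y$. Two sets of vertices \emph{touch} if they intersect or are joined by an
edge. Let $q(S,T)$ be the probability that $S$ touches $gT$ for a uniform $g\in G$. The function $q$ is
symmetric. In each argument, it is monotone, subadditive and invariant under $G$.

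\begin{lemma}\label{lem:linking}
Let $G$ be $D$-quasirandom, let $Y$ be connected, and let $\delta<\frac14$ satisfy $\delta^3>D^{-1/2}$.
Suppose that $q(\{u\},\{v\})\le\delta$ for all $u,v\in V(Y)$. Then there are a vertex $o$ and connected
sets $Z_x$, for $x\in G$, such that $o,xo\in Z_x$ and $q(Z_x,Z_y)\le100\delta$ for all $x,y\in G$.
\end{lemma}

\begin{proof}
We first find connected sets $S$ and $T$ with
\begin{equation}\label{eq:ST}
q(S,S)\le4\delta,\qquad q(T,T)\le4\delta,\qquad\delta\le q(S,T)\le4\delta.
\end{equation}
Take connected sets $S_1\subset\dots\subset S_n=V(Y)$ with $|S_i|=i$. Since $q(S_1,S_1)\le\delta$ and
$q(S_n,S_n)=1$, there is $i$ with $q(S_i,S_i)\le4\delta<q(S_{i+1},S_{i+1})$. Writing
$S_{i+1}=S_i\cup\{u\}$, we get
$$4\delta<q(S_i,S_i)+2q(S_i,\{u\})+\delta.$$
If $q(S_i,S_i)\ge\delta$, we put $S=T=S_i$. Otherwise, there is a least $j\le i$ with
$q(S_j,\{u\})\ge\delta$. This value is at most $2\delta$, and we put $S=S_j$ and $T=\{u\}$.

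Let $o\in S$, and let $R$ be the set of all $g$ such that $S$ touches $gT$. By
Lemma~\ref{lem:mixing}(ii), every $x\in G$ can be written as $r_1r_2^{-1}r_3r_4^{-1}$ with $r_i\in R$.
We put
$$Z_x=S\cup r_1T\cup r_1r_2^{-1}S\cup r_1r_2^{-1}r_3T\cup xS.$$
Consecutive terms touch, so $Z_x$ is connected. By~\eqref{eq:ST}, $q(Z_x,Z_y)\le25\cdot4\delta$.
\end{proof}

\subsection{The Random Placement}

The edges of one orbit of $F$ have to become paths of equal length. We build all of them from the same
pieces, taken in different orders. A change of the order keeps the length, but it moves the end of the
path by a commutator.

\heading{The Construction.}
Let $F$ be an $H$-pattern, let $n=|H|$, and let $k$ be the constant of Lemma~\ref{lem:commutators}. We
define a subdivision $F^*$ of $F$ with oriented edges, and a \emph{type} $\tau(a)$ for every vertex $a$
of $F^*$. The type of a vertex of $F$ is its $H$-orbit.

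Every orbit $O$ of edges is a matching $u_1v_1,\dots,u_nv_n$, where the $u_l$ form one orbit of
vertices and the $v_l$ form another. We replace $u_lv_l$ by a path oriented from $u_l$ to $v_l$, called
a \emph{thread}. Its inner vertices form $nk$ consecutive \emph{blocks} of $14$ vertices, indexed
lexicographically by the pairs $(i,j)$ with $1\le i\le n$ and $1\le j\le k$. The types along the block
$(i,j)$ are
\begin{align*}
&1\ 2\ 3\ 4\ \alpha\ 1\ 2\ 3\ 4\ \beta\ 1\ 2\ 3\ 4\qquad\text{if }l=i,\\
&1\ 2\ 3\ 4\ \beta\ 1\ 2\ 3\ 4\ \alpha\ 1\ 2\ 3\ 4\qquad\text{if }l\ne i,
\end{align*}
where each triple $(O,i,j)$ has its own six symbols $1,2,3,4,\alpha,\beta$. Adjacent vertices have
different types, and no pair of types occurs on edges in both orientations.

For a map $p\colon V(F^*)\to G$, the \emph{label} of an oriented edge $aa'$ is $p(a)^{-1}p(a')$.

\begin{lemma}\label{lem:placement}
For a perfect $4$-generated group $G$, there is a random map $p\colon V(F^*)\to G$ such that:
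\begin{itemize}
\item[\rm(i)] Edges with the same pair of types always have the same label.
\item[\rm(ii)] For vertex-disjoint edges $aa'$ and $cc'$, the element $p(a)^{-1}p(c)$ is uniform and
independent of the pair of their labels.
\end{itemize}
\end{lemma}

\begin{proof}
We first define an auxiliary map $b$. Its values on $V(F)$ are independent and uniform. For every orbit
$O$ and its edge $u_iv_i$, we apply Lemma~\ref{lem:commutators}, with fresh randomness, to write
$$b(u_i)^{-1}b(v_i)=[x_{i1},y_{i1}]\cdots[x_{ik},y_{ik}].$$
We extend $b$ along each thread of $O$, starting from $u_l$. In the block $(i,j)$, we multiply the
current value on the right by $x_{ij}$ when entering the vertex of type $\alpha$, and by $y_{ij}$ when
entering the vertex of type $\beta$. On the edge leaving the block, we multiply it by
$(y_{ij}x_{ij})^{-1}$. The other edges keep the value. So the block contributes $[x_{ij},y_{ij}]$ if
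$l=i$, and $1$ otherwise, and we arrive at $v_l$ with the correct value $b(v_l)$. The map $b$ satisfies
(i).

\medskip\noindent
\emph{Claim: If $a\ne c$ have the same type, then $b(a)^{-1}b(c)$ is uniform.}
This is clear for vertices of $F$. Otherwise, $a$ and $c$ lie in blocks $(i,j)$ of threads $l$ and $l'$
of one orbit. If $l=l'$, then $b(a)^{-1}b(c)$ or its inverse is one of $x_{ij}$, $y_{ij}$,
$x_{ij}y_{ij}$ and $y_{ij}x_{ij}$, and each of these is uniform.

If $l\ne l'$, we may assume that $l\ne i$. Then $b(a)=b(u)z$, where $u\in\{u_l,v_l\}$ and $z$ is a word
in $x_{ij},y_{ij}$. Both $z$ and $b(c)$ are determined by the values of $b$ at $u_i,v_i,u_{l'},v_{l'}$
and by the fresh randomness used for $u_iv_i$. Since $O$ is a matching, $b(u)$ is independent of all
these.\claimqed
\medskip

For each type $t$, choose a uniform $h_t\in G$, independently of each other and of $b$. We put
$p(a)=b(a)h_{\tau(a)}$. Then (i) still holds. To prove (ii), it suffices to treat any one end of each
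of the two edges, since changing an end multiplies $p(a)^{-1}p(c)$ by a label or its inverse.

If the four ends have distinct types, then their values are independent and uniform, and (ii) follows.
Otherwise, take ends $a^*$ and $c^*$ of the two edges with a common type $t$. The element
$$p(a^*)^{-1}p(c^*)=h_t^{-1}b(a^*)^{-1}b(c^*)h_t$$
is uniform by the claim, and it is determined by $b$ and $h_t$. Now condition on $b$ and $h_t$. If the
other two ends have different types, the pair of labels is uniform on $G^2$. If they have the same
type, it is uniform on the diagonal of $G^2$, by (i). In both cases, the pair of labels is independent
of $(b,h_t)$.
\end{proof}

\subsection{Extracting the Inflation}

\begin{lemma}\label{lem:extract}
Let $e=|E(F^*)|$ and $\eta<e^{-2}$. Let a perfect $4$-generated group $G$ act on $Y$. Suppose that
there are a vertex $o$ and connected sets $Z_x\supseteq\{o,xo\}$ with $q(Z_x,Z_y)\le\eta$ for all
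$x,y\in G$. Then there is a set $U$ such that $Y[U]$ is an $H$-invariant inflation of $F$ and
$q(U,U)\le e^2\eta$.
\end{lemma}

\begin{proof}
Take $p$ from Lemma~\ref{lem:placement}. The \emph{segment} of an edge $aa'$ with the label $x$ is the
set $p(a)Z_x$. It is connected and contains $p(a)o$ and $p(a')o$, so segments of incident edges
intersect. By Lemma~\ref{lem:placement}(ii), the segments of two disjoint edges touch with probability
at most $\eta$. Hence we can fix $p$ so that segments of disjoint edges never touch. We choose $U$
inside the union of all segments, which gives $q(U,U)\le e^2\eta$.

Suppose that two connected subgraphs of $F^*$ are related by a type-preserving isomorphism. By
Lemma~\ref{lem:placement}(i), one element of $G$ carries the segments of the first to the corresponding
segments of the second. We make all choices below once for each such isomorphism class, and transfer
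them by these elements.

\heading{Stations.}
A \emph{station} is a subpath of a block with the types $1,2,3,4$. Let $S^-,S,S^+$ be its three
segments. Choose a shortest path $Q$ in $Y[S]$ from a vertex touching $S^-$ to a vertex touching $S^+$;
it may be a single vertex. Only its first vertex touches $S^-$, and only its last vertex touches $S^+$.
Since $S^-$ and $S^+$ do not touch, minimality also shows that $Q$ is disjoint from both. The paths $Q$
of different stations do not touch.

Delete the middle edge of every station from $F^*$, and call the resulting components \emph{joints}.
For a joint $J$, the union $S_J$ of its segments is connected, and these unions are pairwise
non-touching. The set $S_J$ is disjoint from all paths $Q$. For each deleted edge incident with $J$,
one end of the corresponding path $Q$ has a neighbor in $S_J$; we call it a \emph{terminal} of $J$. No
other vertex of the paths $Q$ touches $S_J$.

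\heading{Inner Joints.}
A joint $J$ containing no vertex of $F$ has two terminals, which are distinct and non-adjacent. We join
them by a shortest path with its inner vertices in $S_J$. Together with the paths $Q$, this turns every
thread into an induced path. Its length is at least four, since a thread has at least three stations.
The paths of different threads do not touch.

The threads of one orbit have the same stations. They also have the same inner joints, up to their
order: the joints $3\,4\,\alpha\,1\,2$ and $3\,4\,\beta\,1\,2$ in each block, and one joint between
every two consecutive blocks. So their paths have the same length.

\heading{Joints at Vertices of $F$.}
We discard the joints at vertices of degree $1$. Let $J$ be the joint at a vertex of degree $3$, with
the terminals $s_1,s_2,s_3$, and let $s_i'$ be the neighbor of $s_i$ on the path of its thread. These
six vertices and $S_J$ induce a connected graph in which each $s_i'$ has degree one.

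In this graph, take a shortest path $P$ from $s_1'$ to $s_2'$, and a shortest path from $s_3'$ to a
vertex $z$ with a neighbor on $P$. From the union of these paths, delete the vertices of $P$ lying
strictly between the first and the last neighbor of $z$. The rest induces three paths ending in
$s_1',s_2',s_3'$, which start either in one common vertex, or in the corners of a triangle. Since the
$s_i'$ are pendant, the choice depends only on $S_J$ and the terminals. So it can be made alike for all
vertices of one orbit of $F$.

Let $U$ consist of all chosen vertices. There are no further edges between the chosen pieces, so $Y[U]$
is an inflation of $F$, and it is $H$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e=|E(F^*)|$, $\eta=1/(2m^2e^2)$ and $\delta=\eta/100$. Let $F_4$ be obtained from $F$ by replacing
each edge by a path of length four. This is a bipartite $H$-invariant inflation. Let $N=m|V(F_4)|$, and
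choose $D$ so that
$$1/D\le\delta/2,\qquad D^{-1/2}<\delta^3,\qquad N^2D^{-1/2}<(\delta/2)^{N^2}.$$
Take $d$ from Lemma~\ref{lem:wild}(iv), and suppose that $\Aut(X)\notin\Theta_d$.

Lemma~\ref{lem:four} gives an induced subgraph $Y$ and a perfect, $4$-generated, $D$-quasirandom group
$G$ such that $Y_G$ is connected and has at least two vertices. We work in $Y_G$. It suffices to find
there an induced $mF'$ in which the copies of each vertex of $F'$ lie in one $G$-orbit, because the
same vertices then induce a flipped $mF'$ in $Y$. The graph $Y_G$ has no isolated vertex, so $G$ fixes
no vertex. By Lemma~\ref{lem:mixing}(i), all orbits have more than $D$ elements.

\emph{Case 1: Some vertices $u,v$ have density at least $\delta/2$ in $Y_G$.}
Number the vertices of $mF_4$ by $1,\dots,N$, and use the same bipartition in all copies of $F_4$. Put
$z_i=u$ on one side and $z_i=v$ on the other, and map $i$ to $g_iz_i$ for independent uniform
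$g_i\in G$. For an edge $ij$, let $f_{ij}(g)$ indicate that $z_i$ is adjacent to $gz_j$. For a
non-edge, let it indicate that these vertices are distinct and non-adjacent. The mean of $f_{ij}$ is at
least $\delta/2$ for edges, and at least $\frac12-\frac1D\ge\delta/2$ for non-edges. By
Lemma~\ref{lem:mixing}(iii), we get an induced $mF_4$ with positive probability.

\emph{Case 2: All densities in $Y_G$ are less than $\delta/2$.}
Then $q(\{u\},\{v\})\le\delta$ for all $u,v$. Lemmas~\ref{lem:linking} and~\ref{lem:extract} give an
$H$-invariant inflation $F'=Y_G[U]$ with $q(U,U)\le1/(2m^2)$. With positive probability, $m$
independent uniform translates of $U$ are pairwise non-touching. Their union induces $mF'$.
\end{proof}

\section{Automorphism Groups of Graphs with an Excluded Vertex-Minor}\label{sec:excluded}

Theorem~\ref{thm:excluded} follows from Theorem~\ref{thm:main} once we remove the flip and the
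inflation. Both steps use standard operations.

\begin{lemma}\label{lem:unflip}
Let $Y$ have maximum degree at most three.
\begin{itemize}
\item[\rm(i)] If a flipped $(2t)Y$ is $K_{t,t}$-free, then it is equal to $(2t)Y$.
\item[\rm(ii)] Every flipped $5Y$ has $Y$ as a vertex-minor.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If the parts of $u$ and $v$ are related, then the first $t$ copies of $u$ and the last $t$ copies
of $v$ span $K_{t,t}$.

(ii) Color $Y$ properly by the colors $1,\dots,4$. For a vertex $v$ of color $i$, let $v^*$ be its
$i$-th copy. We keep only the vertices $v^*$ and the fifth copy of $Y$. The result is a flip of the
union of $Y$ and isolated vertices $v^*$, with the parts $\{v,v^*\}$. It is described by a symmetric
matrix $M$ over $\mathbb F_2$, indexed by $V(Y)$.

Let $M_v$ be the column of $v$. On the pairs avoiding $v^*$, the local complementation at $v^*$
replaces $M$ by $M+M_vM_v^{\top}$. Zero rows remain zero. If $M_{vv}=1$, the row of $v$ becomes zero,
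and we delete $v^*$. If $M\ne0$ has a zero diagonal, we choose $v$ with $M_v\ne0$. Then the row of $v$
does not change, so the new matrix also describes the pairs containing $v^*$, and it has a non-zero
diagonal entry. Repeating these steps, we reach $M=0$. We finish by deleting the remaining vertices
$v^*$.
\end{proof}

\begin{lemma}\label{lem:cubic}
For every graph $W$, there is a graph $F$ with all degrees $1$ or $3$ such that $W$ is both a
vertex-minor and an induced minor of every inflation of $F$.
\end{lemma}

\begin{proof}
Replace a vertex of degree at least four by a path $u,z,v$, giving two of its neighbors to $v$ and the
others to $u$. This is undone by contracting the path. It is also undone by local complementations at
$z$, $v$, $z$, followed by the deletion of $z$ and $v$. We repeat this until the degrees are at most
three, and attach a leaf to every vertex of even degree. Then $W$ is a vertex-minor and an induced
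minor of the resulting graph $F$.

Every inflation of $F$ contracts to $F$. It remains to get $F$ as its vertex-minor. Apply a local
complementation at one corner of a triangle and delete this corner. The triangle turns into a vertex of
degree three, and only one path becomes shorter, by one. Since the paths have length at least three, we
can remove all triangles in this way and get a subdivision of $F$. Each subdividing vertex is then
removed by a local complementation and a deletion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excluded}]
Apply Theorem~\ref{thm:main} to the graph $F$ of Lemma~\ref{lem:cubic}, with $H$ trivial and
$m=\max(5,2t)$. Suppose that $\Aut(X)\notin\Theta_d$. By Lemma~\ref{lem:unflip}, $X$ has an inflation
of $F$ as a vertex-minor, and even as an induced subgraph if $X$ is $K_{t,t}$-free. We conclude by
Lemma~\ref{lem:cubic}.
\end{proof}

\section{Automorphism Groups of Hereditary Classes}\label{sec:hereditary}

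\subsection{Realizing a Group}

We use a variant of Frucht's construction. A \emph{covering} is a surjective graph homomorphism which
is bijective on the neighborhood of every vertex. Its \emph{fibers} are the preimages of vertices.

\begin{lemma}\label{lem:frucht}
For every group $H$ and every $t$, there are an $H$-pattern $F$ and a covering of a graph $B$ of girth
greater than $t$ by $F$, such that each fiber is $H$-invariant and has at least $15$ vertices.
Moreover, $\Aut(F')\cong H$ for every $H$-invariant inflation $F'$ of $F$.
\end{lemma}

\begin{proof}
Let $H\times\sym_{15}$ act transitively on $\Omega=H\times\{1,\dots,15\}$, with $H$ acting by right
translations. Let $\pi_1,\dots,\pi_r$, where $r\ge2$, generate this permutation group. Its centralizer
in the symmetric group on $\Omega$ is $H$, acting by left translations.

Define a cubic multigraph on $\Omega\times\cyc_{2r}$ as follows. For $1\le i\le2r$, the edges of class
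$i$ join $(\omega,i)$ to $(\omega,i+1)$. For $1\le j\le r$, the edges of class $2r+j$ join
$(\omega,2j-1)$ to $(\pi_j\omega,2j)$. To get $F$, we subdivide each edge of class $c$ by $t+c$
vertices, and attach a leaf to each of them. Let $B$ be the same construction for a one-point set in
place of $\Omega$. Then $F$ is an $H$-pattern, and forgetting $\omega$ gives the required covering.

An automorphism of $F$ is determined by its action on the multigraph, and it preserves the classes of
edges. By the first $2r$ classes, it has the form $(\omega,i)\mapsto(\sigma\omega,i)$. By the remaining
classes, $\sigma$ commutes with all $\pi_j$. Hence $\Aut(F)=H$.

We recover $F$ from $F'$ by contracting all triangles and suppressing all vertices of degree two. This
embeds $\Aut(F')$ into $\Aut(F)$. If $F'$ is $H$-invariant, the embedding is onto.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $X$ be a flip of a graph $Y$ of maximum degree at most three, with all parts of size at least $15$.
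Let $M$ be the $V(Y)\times V(Y)$ matrix over $\mathbb F_2$ indicating whether the parts of two vertices
are related. Then every automorphism of $X$ preserves both $M$ and $Y$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Aut(X)$ and $M'_{uv}=M_{\varphi(u)\varphi(v)}$. Off the diagonal, $M+M'$ is the sum of
the adjacency matrices of $Y$ and $\varphi^{-1}(Y)$. So each of its rows has at most $7$ non-zero
entries. Two vertices of one part have equal rows in $M$, so their rows in $M'$ differ in at most $14$
places. But distinct rows of $M'$ differ in at least $15$ places, so these two rows are equal. By
symmetry, every row of $M'$, and hence of $M+M'$, is constant on each part. Therefore $M+M'=0$.
\end{proof}

\subsection{The Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $\Aut(\calC)$ is contained in no $\Theta_d$. Let $H$ be any group, and take $F$ and $B$
from Lemma~\ref{lem:frucht}. We show that $\calC$ represents $H$.

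\emph{Case (ii).} By Theorem~\ref{thm:main} with $m=2t$ and Lemma~\ref{lem:unflip}(i), the class
$\calC$ contains an $H$-invariant inflation of $F$. Its automorphism group is $H$.

\emph{Case (i).} Either (ii) applies, or $\calC$ contains all bipartite graphs. These include an
$H$-invariant inflation of $F$.

\emph{Case (iv).} By Theorem~\ref{thm:excluded}(i), $\calC$ contains all graphs, and among them $F$.

\emph{Case (iii).} Let the forbidden graphs have at most $t$ vertices, and use this $t$ in
Lemma~\ref{lem:frucht}. We apply Theorem~\ref{thm:main} to $B$ and the trivial group. It shows that
$\calC$ contains a flipped $tB'$ for some inflation $B'$ of $B$; call this graph $X_0$. Inflate each
vertex and edge of $F$ in the same way as its image in $B$. This gives an $H$-invariant inflation $F'$
and a covering $\pi\colon F'\to B'$. Let $X$ be the flip of $F'$ whose parts are the fibers of $\pi$,
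related as the corresponding parts of $X_0$.

The only cycles of length at most $t$ in $B'$ are the inserted triangles, and they lift to triangles.
So every closed walk of length at most $t$ in $B'$ lifts to closed walks. It follows that $\pi$ maps
each connected induced subgraph with at most $t$ vertices isomorphically onto an induced subgraph of
$B'$. Now let $U\subseteq V(X)$ with $|U|\le t$. Sending the components of $F'[U]$ by $\pi$ to
different copies of $B'$, we embed $X[U]$ into $X_0$ as an induced subgraph. Hence $X\in\calC$.

The group $H$ preserves every fiber, so $H\le\Aut(X)$. By Lemma~\ref{lem:unique}, we have
$\Aut(X)\le\Aut(F')\cong H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
We use induction over the rules of Definition~\ref{def:theta}. It shows that every composition factor
of a group in $\Theta_d$ is cyclic, alternating or of order at most $d$. It also shows that every
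non-abelian simple group in $\Theta_d$ has order at most $d$, because $G\wr\sym_n$ has a subgroup of
index two for $n\ge2$. So (ii) and (iii) both fail when $\Aut(\calC)\subseteq\Theta_d$. Both hold when
$\calC$ is universal.
\end{proof}

\subsection{A Class Outside the Dichotomy}

A flip can record the colors of a Cayley graph in all its sufficiently rich induced subgraphs. This
leads to the following example.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $B$ consist of two vertices joined by three paths of length three. Fix a graph $A$ with no
non-trivial automorphism on the same eight vertices. The rows of its adjacency matrix are distinct.

Let $p\ge5$ be a prime and let $G=\PSL_2(p)=\langle x,y\rangle$. Orient the edges of $B$. Assign $x$ to
one edge of the first path, $y$ to one edge of the second, and $1$ to all other edges. The graph $Y_p$
has the vertex set $G\times V(B)$, and $(g,u)$ is adjacent to $(gs,v)$ whenever the edge $uv$ is
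assigned $s$. It is a connected cover of $B$, and $G$ acts on it, regularly on each fiber. Let $X_p$ be
the flip of $Y_p$ whose parts are the fibers, related according to $A$. The class $\calC$ consists of
all induced subgraphs $X_p[U]$, for all $p$.

\emph{Case 1: $U$ meets every fiber in at least $15$ vertices.}
By Lemma~\ref{lem:unique}, every automorphism of $X_p[U]$ preserves $Y_p[U]$ and permutes the fibers by
an automorphism of $A$. So it preserves each fiber, and $\Aut(X_p[U])$ is the automorphism group of
$Y_p[U]$ colored by the fibers. The neighbors of a vertex of $Y_p$ lie in distinct fibers. Thus an
automorphism of a colored component is determined by the image of one vertex, and it is the restriction
of an element of $G$. In particular, $\Aut(X_p)\cong G$.

By~\eqref{eq:jordan}, if $\Aut(X_p[U])$ is non-abelian and simple, then it is isomorphic to a subgroup
of $G$. The Sylow $3$-subgroups of $G$ are cyclic, so this group is not $\alt_n$ for any $n\ge6$.

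\emph{Case 2: $U$ meets some fiber in at most $14$ vertices.}
After deleting this fiber from $Y_p$, every component has at most one cycle. So $Y_p[U]$ has tree-width
at most $16$, and hence rank-width at most $17$~\cite{oum08}. The flip increases the rank of each cut
by at most $8$, so $X_p[U]$ has rank-width at most $25$. Such graphs form a proper vertex-minor-closed
class~\cite{oum05}. By Theorem~\ref{thm:excluded}(i), $\Aut(X_p[U])\in\Theta_d$ for an absolute
constant $d$.

In both cases, $\Aut(X_p[U])$ is not a large alternating group. So $\calC$ is non-universal.
\end{proof}

\section{Open Problems}\label{sec:open}

The example in Theorem~\ref{thm:example} uses that the groups $\PSL_2(p)$ have few kinds of subgroups.
Alternating groups contain all groups, so they might still decide universality in general.

\begin{problem}
Is every hereditary class which represents infinitely many alternating groups universal?
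\end{problem}

Unlike the theorems of~\cite{kz}, our results give an inclusion and not an exact description of
$\Aut(\calC)$. In particular, $\Theta_d$ contains all solvable groups.

\begin{problem}
Is there a non-universal class which is closed under subgraphs and represents all solvable groups?
\end{problem}

Our proof of Lemma~\ref{lem:unflip}(ii) needs single local complementations, while pivot-minors allow
only their compositions along an edge.

\begin{problem}
Does Theorem~\ref{thm:dichotomy} hold for the classes closed under pivot-minors?
\end{problem}

\end{document}
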